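\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Dynamic Hedging with Calibration Constraints\\[2mm]
in Stochastic Volatility Markets}
\vspace{1cm}

\noindent An agent who hedges a position usually trades the underlying asset dynamically and holds vanilla options bought at quoted prices. Barrieu and El Karoui \cite{BEK} describe each of these two opportunities by a risk measure, and their effect on the agent by an inf-convolution. They single out the combination of the two, dynamic hedging with calibration constraints, as the problem met in practice (\cite{BEK}, Section 1.5). Their theory needs three inputs: a pricing measure which is equivalent to the historical one and agrees with the quotes, a closedness property of the set of hedges, and the finiteness of the market modified risk measure.

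With finitely many options, these questions can be treated by classical methods (see for instance \.Ilhan, Jonsson and Sircar \cite{IJS}). The situation changes when all strikes are quoted. Acciaio, Larsson and Schachermayer \cite{ALS} discovered that the set of semi-static gains need not be closed. Nutz, Wiesel and Zhao \cite{NWZ} obtained an optimal hedge in a two-period model with one maturity. They assume that a calibrated equivalent martingale measure with finite entropy exists, and they state as an open problem the characterization of this assumption, even without the entropy requirement. The same feasibility question underlies the entropic calibration of stochastic volatility models proposed by Henry-Labord\`ere \cite{HL} (see also Zitridis \cite{Zi}). The theorems of Strassen \cite{St} and Dupire \cite{Du} do not settle it, because the martingales they produce are in general singular with respect to the given model.

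In this paper we answer these questions in continuous time for stochastic volatility markets.
\begin{itemize}
\item For finitely many maturities and all strikes, absence of arbitrage is equivalent to the existence of a calibrated equivalent martingale measure. The superhedging duality holds with attainment, and optimal semi-static hedges exist under any credit limit (Theorem \ref{thA} and Proposition \ref{propFI}).
\item For all maturities and all strikes, a regular price surface is reproduced \emph{exactly} by an equivalent martingale measure if and only if its initial volatility is the spot volatility of the model (Theorem \ref{thB}). The correlation, the volatility of volatility and the roughness of the model impose no restriction.
\item For one-factor diffusion models and smooth surfaces, the market modified entropic risk measure is finite if and only if the initial skew matches as well (Theorem \ref{thC}).
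\end{itemize}
The first two results need no Markov property. They cover the Heston model under Feller's condition, the lognormal SABR model, and the Bergomi and rough Bergomi models. We treat one underlying asset, and we make no claim about optimal hedges without a credit limit or with a continuum of maturities.

\begin{center}
\section*{Part I: Finitely Many Maturities}
\end{center}
We first work in a general continuous market, under one incompleteness assumption. We then prove that stochastic volatility markets satisfy it.

\section{Semi-Static Hedging and Calibration}
\subsection{Framework}
The filtered space $(\Omega,\F_T,(\F_t),\PP)$ satisfies the usual conditions, and $\F_0$ is trivial. The forward price $S$ is a strictly positive continuous semimartingale with $S_0=1$. We assume that the set $\cQ_e$ of its equivalent local martingale measures is not empty.

Options are quoted for the maturities $T_1<\dots<T_n=T$, and $T_0=0$. The price of $f(S_{T_i})$ is $\mu_i(f)$, where $\mu_i$ is a probability measure on $(0,\infty)$ with mean $1$. We set $\mu_0=\delta_1$ and $C_i(K)=\int(x-K)^+\mu_i(dx)$. Let $\cQ_{ac}(\mu)$ be the set of local martingale measures $\QQ\ll\PP$ under which $S_{T_i}$ has law $\mu_i$ for every $i$, and let $\cQ_e(\mu)$ consist of those equivalent to $\PP$. Under these measures $S$ is a true martingale, since $S_T$ has mean $1$.

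The market is \emph{arbitrage-free} if every non-negative gain of the form
$$\sum_{i=1}^n\big(f_i(S_{T_i})-\mu_i(f_i)+\theta_i(S_{T_i}-S_{T_{i-1}})\big),$$
with $f_i$ bounded Borel and $\theta_i\in\mathbb{L}_\infty(\F_{T_{i-1}})$, vanishes almost surely. Our standing assumption in this section is the following.

\medskip\noindent\textbf{(FI)} \emph{For each $i\ge1$, the law of $S_{T_i}$ is equivalent to Lebesgue measure on $(0,\infty)$. Moreover, let $t\in[T_{i-1},T_i)$, let $\Gamma$ be a relatively compact Borel subset of $(0,\infty)$, and let $A\in\F_t$ be a non-null event on which both $\Gamma\cap(0,S_t)$ and $\Gamma\cap(S_t,\infty)$ have positive Lebesgue measure. Then there is a probability $\QQ\ll\PP$ such that $\QQ(A)=\QQ(S_{T_i}\in\Gamma)=1$ and $S$ is a $\QQ$-martingale on $[t,T_i]$.}

\medskip This is an exact form, for measurable targets, of the incompleteness that reduces superhedging to buy-and-hold strategies in Cvitani\'c, Pham and Touzi \cite{CPT} and in the fully incomplete markets of Dolinsky and Neufeld \cite{DN}.

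\subsection{Admissible Strategies}
Suppose that $C_{i-1}\le C_i$ for every $i$. For a convex function $\varphi$ on $(0,\infty)$, the calendar spread $\varphi(S_{T_i})-\varphi(S_{T_{i-1}})$ has the price
$$\Delta_i(\varphi)=\int(C_i-C_{i-1})(K)\,\varphi''(dK)\in[0,\infty].$$
This is $\mu_i(\varphi)-\mu_{i-1}(\varphi)$ when both legs are integrable. The extension is due to Beiglb\"ock, Nutz and Touzi \cite{BNT}. If $(U,U')$ is a martingale with marginals $\mu_{i-1},\mu_i$, Taylor's formula and Tonelli's theorem give
\begin{equation}\label{Delta}
\Delta_i(\varphi)=\E\big[\varphi(U')-\varphi(U)-\varphi'_+(U)(U'-U)\big]
=\E\big[\E[\varphi(U')|U]-\varphi(U)\big].
\end{equation}

\begin{definition}
A semi-static strategy consists of an $S$-integrable process $\theta$, Borel functions $h_i\geq0$ and convex functions $\varphi_i$, with finite price $\Pi=\sum_i(\mu_i(h_i)+\Delta_i(\varphi_i))$. Its gain process is $G=-\Pi+\theta.S+I$, where
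$$I_t=\sum_{i=1}^n\big(h_i(S_{T_i})\one_{t\ge T_i}+\varphi_i(S_{t\wedge T_i})-\varphi_i(S_{t\wedge T_{i-1}})\big)$$
is the intrinsic value of the options. The strategy is admissible if $G$ is bounded from below by a constant. We denote by $\mathcal V_T$ the convex cone of admissible terminal gains $G_T$.
\end{definition}
The cone $\mathcal V_T$ contains the usual admissible dynamic gains. It also contains $\pm(f(S_{T_i})-\mu_i(f))$ for every bounded $f$, since adding a constant to $f$ does not change this gain.

\subsection{Arbitrage, Duality and Optimal Hedges}
\begin{theorem}\label{thA}
Under {\rm(FI)}, the following properties are equivalent:\\
$a)$ the market is arbitrage-free;\\
$b)$ for every $i\ge1$, $\mu_i$ is equivalent to Lebesgue measure and $C_{i-1}<C_i$ on $(0,\infty)$;\\
$c)$ $\cQ_e(\mu)$ is not empty.\\
When they hold, we also have:\\
$i)$ For every $\Psi\in\mathbb L_\infty(\PP)$,
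$$\min\{x\in\R:\ x+\Psi+G_T\ge0\text{ for some }G_T\in\mathcal V_T\}=\sup_{\QQ\in\cQ_e(\mu)}\E_\QQ[-\Psi].$$
In particular, the risk measure generated by semi-static hedging is continuous from above.\\
$ii)$ Let $\rho$ be a convex decreasing functional on the random variables bounded from below. Assume that it is lower semicontinuous along a.s.\ convergent sequences which are uniformly bounded from below. Then, for every $\Psi\in\mathbb L_\infty(\PP)$ and every credit limit $b\ge0$, the program
$$\inf\{\rho(\Psi+G_T):\ G_T\in\mathcal V_T,\ G_T\ge-b\}$$
has a solution.
\end{theorem}
By Fatou's lemma, $ii)$ applies to the entropic risk measure $e_\gamma(\Psi)=\gamma\ln\E[e^{-\Psi/\gamma}]$. It also applies to the shortfall criterion $\Psi\mapsto\rho(\Psi\wedge0)$ for any convex risk measure $\rho$ which is continuous from above. The optimizer is the gain of an actual portfolio, whereas Theorem 4.2 of \cite{BEK} gives an element of the closure of the hedging set.

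The proof rests on two lemmas, in which $b)$ is assumed. The use of convex envelopes to obtain compactness comes from martingale transport (\cite{BNT}, and Nutz, Stebegg and Tan \cite{NST}).

\begin{lemma}\label{lemnormal}
If $G_T\in\mathcal V_T$ and $G_T\ge-b$, then $G_T$ is generated by a strategy for which $G_t\ge-b$ for all $t$. In particular, its price satisfies $\Pi\le b$.
\end{lemma}
\pf We modify the strategy successively for $i=n,\dots,1$. Let $\tilde\varphi_i$ be the supremum of the affine functions lying a.e.\ below $h_i+\varphi_i$, and let $\psi=\tilde\varphi_i-\varphi_i$. Then $\psi$ is finite, $\psi\ge0$, and $\psi\le h_i$ a.e. Replace $(h_i,\varphi_i,h_{i-1})$ by $((h_i-\psi)^+,\tilde\varphi_i,h_{i-1}+\psi)$. The terminal payoff is unchanged. So is the price, because \eqref{Delta}, applied to a martingale given by Strassen's theorem, yields
$$\Delta_i(\tilde\varphi_i)+\mu_{i-1}(\psi)=\Delta_i(\varphi_i)+\mu_i(\psi).$$
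For $i=1$, the constant $\psi(1)$ is dropped from both payoff and price. The gain process increases by $\psi(S_t)$ on $[T_{i-1},T_i)$, so it remains admissible. We may thus assume that every affine function lying a.e.\ below $F_i=h_i+\varphi_i$ lies below $\varphi_i$.

Fix $x,\varepsilon>0$ and $v=\varphi_i(x)+\varepsilon$. No affine function through $(x,v)$ lies a.e.\ below $F_i$. Therefore
$$\mathop{\rm ess\,inf}_{y>x}\frac{F_i(y)-v}{y-x}<\mathop{\rm ess\,sup}_{y<x}\frac{F_i(y)-v}{y-x}.$$
Let $a$ be an affine function through $(x,v)$ whose slope is strictly between these two numbers. The set $\{F_i<a\}$ has positive measure on each side of $x$. Hence it contains a relatively compact set $\Gamma$ having positive measure on each side of some open interval $O\ni x$, and we may take $a<\varphi_i+2\varepsilon$ on $O$.

Suppose that $G_{T_i}\ge-b$ but $\PP(G_t<-b-2\varepsilon)>0$ for some $t\in[T_{i-1},T_i)$. Countably many of the intervals $O$ cover $(0,\infty)$, so for one of them $A=\{G_t<-b-2\varepsilon,\ S_t\in O\}$ is not null. Take $\QQ$ from (FI). Under $\QQ$, $S$ stays in a compact subset of $(0,\infty)$ on $[t,T_i]$. Admissibility then shows that the continuous local martingale $\int_t^\cdot\theta\,dS$ is bounded from below on this interval. Consequently
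$$\E_\QQ[G_{T_i}]\le\E_\QQ[G_t+a(S_{T_i})-\varphi_i(S_t)]=\E_\QQ[G_t+a(S_t)-\varphi_i(S_t)]<-b,$$
a contradiction. Backward induction on $i$ and right-continuity complete the proof.\fin

\begin{lemma}[Closedness]\label{lemclosed}
Let $G^k_T\in\mathcal V_T$, $G_T^k\ge\Phi^k\ge-b$, and $\Phi^k\to\Phi$ a.s. Then $G_T\ge\Phi$ for some $G_T\in\mathcal V_T$.
\end{lemma}
\pf By Lemma \ref{lemnormal} we may assume $G^k\ge-b$ and $\Pi^k\le b$. Moving linear terms into $\theta^k$, we also assume $\varphi_i^k\ge\varphi_i^k(1)=0$. Since $C_i-C_{i-1}$ is continuous and strictly positive, the measures $(\varphi_i^k)''$ are locally bounded, uniformly in $k$. The $h_i^k$ are bounded in $\mathbb L^1(\mu_i)$. By the theorems of Ascoli and Koml\'os, after passing to forward convex combinations we have $\varphi_i^k\to\varphi_i$ locally uniformly, $h_i^k\to h_i$ a.e., and $\Pi^k\to\Pi^\infty$. By lower semicontinuity, the price $\Pi$ of $(h_i,\varphi_i)_i$ is at most $\Pi^\infty$. Moreover $I^k\to I$ uniformly on $[0,T]$, almost surely.

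The continuous processes $M^k=\theta^k.S$ satisfy $M^k\ge-b+\Pi^k-I^k$. Thus the stopping times $\tau_j=\inf\{t\le T:\inf_kM^k_t<-j\}$ are a.s.\ infinite for $j$ large. By Fatou's lemma, $\liminf_kM^k_{t\wedge\tau_j}\ge-j$ is a supermartingale under every $\QQ\in\cQ_e$. Let $U^j$ be its right limit along rationals, the value at $T$ being kept. It is a c\`adl\`ag supermartingale under every $\QQ\in\cQ_e$, and $U_0^j\le0$. By the optional decomposition theorem of Kramkov \cite{Kr}, $U_0^j+\theta^{(j)}.S-U^j$ is non-decreasing for some $\theta^{(j)}$.

Since $U^j=U^{j+1}$ on $[0,\tau_j)$, the continuous local martingale $(\theta^{(j)}-\theta^{(j+1)}).S$ has finite variation there, and so vanishes on $[0,\tau_j]$. The $\theta^{(j)}$ can therefore be pasted into one $S$-integrable process $\theta$, with $\theta.S\ge U^j$ on $\{\tau_j=\infty\}$. As $I$ is right-continuous, we obtain $\theta.S\ge-b+\Pi^\infty-I$ and $(\theta.S)_T\ge\Phi+\Pi^\infty-I_T$. Hence $G=-\Pi+\theta.S+I$ is admissible and $G_T\ge\Phi$.\fin

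\noindent\textbf{Proof of Theorem \ref{thA}:} The implication $c)\Rightarrow a)$ follows by taking expectations.

$\diamond$ $a)\Rightarrow b)$. Digital options show that $\mu_i$ has the same null sets as the law of $S_{T_i}$. The hedged put spread
$$(K-S_{T_i})^+-(K-S_{T_{i-1}})^++\one_{S_{T_{i-1}}<K}(S_{T_i}-S_{T_{i-1}})$$
is non-negative and costs $C_i(K)-C_{i-1}(K)$. It is not a.s.\ zero: apply (FI) with $A=\{1/N\le S_{T_{i-1}}\le N\}$ and $\Gamma=[\frac1{3N},\frac1{2N}]\cup[2N,3N]$ for $N$ large. Its price is therefore strictly positive.

$\diamond$ $b)\Rightarrow c)$. Let $\mathcal C$ be the cone of bounded variables dominated by an element of $\mathcal V_T$. By Lemma \ref{lemclosed} and the Krein--Smulian theorem, $\mathcal C$ is weak*-closed. If $G_T\ge0$, Lemma \ref{lemnormal} allows us to take $\Pi=0$. Then the $h_i$ vanish a.e.\ and the $\varphi_i$ are affine, so $G$ is a non-negative stochastic integral, and $G_T=0$ because $\cQ_e\ne\emptyset$. The Kreps--Yan theorem (see \cite{DS}) gives $\QQ\sim\PP$ with $\E_\QQ\le0$ on $\mathcal C$. Since $\mathcal C$ contains the bounded static and dynamic gains with both signs, $\QQ\in\cQ_e(\mu)$.

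$\diamond$ $i)$. By the same argument, every probability in the polar of $\mathcal C$ belongs to $\cQ_{ac}(\mu)$. Conversely, let $\QQ\in\cQ_{ac}(\mu)$ and let $G$ be admissible. Move the terms $\varphi_{i,+}'(S_{T_{i-1}})(S_{t\wedge T_i}-S_{t\wedge T_{i-1}})$ from $I$ into the stochastic integral. By Jensen's inequality and \eqref{Delta}, what is left of $I$ is a non-negative $\QQ$-submartingale with terminal expectation $\Pi$. The new stochastic integral is thus bounded from below by a martingale, and is a supermartingale. Hence
\begin{equation}\label{weak}
\E_\QQ[G_T]\le0.
\end{equation}
By the bipolar theorem, $-x-\Psi\in\mathcal C$ if and only if $x\ge\sup_{\cQ_{ac}(\mu)}\E_\QQ[-\Psi]$. Mixing with an element of $\cQ_e(\mu)$ shows that the supremum may be restricted to $\cQ_e(\mu)$.

$\diamond$ $ii)$. By \eqref{weak}, a minimizing sequence is bounded in $\mathbb L^1(\QQ)$ for $\QQ\in\cQ_e(\mu)$. Suitable forward convex combinations are still minimizing and converge a.s.\ to some $\Phi\ge-b$. The gain $G_T\ge\Phi$ given by Lemma \ref{lemclosed} is optimal.\fin

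\section{Stochastic Volatility Markets}\label{secSV}
\subsection{Framework}
From now on, $(\F_t)$ is the augmented filtration of two independent Brownian motions, $B$ in $\R^d$ and $W^\perp$ in $\R$, and $(\mathcal G_t)$ is that of $B$. For $r\in\R^d$ with $|r|<1$, we set $\bar r=\sqrt{1-|r|^2}$ and $W=r\cdot B+\bar rW^\perp$. The log-price $X=\ln S$ is given by
$$dX_t=\sigma_t\,dW_t-\tfrac12\sigma_t^2\,dt,\qquad X_0=0,$$
where $\sigma$ is continuous, strictly positive and $(\mathcal G_t)$-adapted. We assume:

\medskip\noindent\textbf{(V1)} \emph{For every stopping time $\tau\le T$, the conditional law of $(\sigma_u)_{\tau\le u\le T}$ given $\F_\tau$ has full support among the strictly positive continuous paths starting from $\sigma_\tau$.}

\noindent\textbf{(V2)} \emph{For some $\alpha\in(0,\frac12]$, $\sup_{0<t\le T}t^{-\alpha}|\sigma_t-\sigma_0|<\infty$ a.s.}

\medskip It is enough to check (V1) at deterministic times (Guasoni, R\'asonyi and Schachermayer \cite{GRS}, Lemma 2.9). Both assumptions hold when $\ln\sigma$ is a non-explosive diffusion with locally Lipschitz coefficients and positive diffusion coefficient. They also hold when $\ln\sigma$ is a H\"older function of time plus a non-zero multiple of $\int_0^t(t-u)^{H-1/2}dB^1_u$, $0<H<1$. Indeed, the Cameron--Martin space of the innovation after time $s$ contains all polynomials vanishing at $s$.

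Assumption (V2) is only used in Part II. Until Section \ref{secent}, the results depend on $\PP$ only through its null sets, so any equivalent change of drift is allowed. We write $n(x;A)$ for the centered Gaussian density with variance $A$, and $C$ for a constant which may change from line to line. Given $\mathcal G_T$, $X_t$ is Gaussian, so it has a strictly positive density.

\subsection{Conditioning the Volatility}
The volatility can be conditioned on any event without destroying the local martingale property of the price.

\begin{lemma}\label{lemcond}
Let $\tau\le T$ be a stopping time, $\mathcal K=\F_\tau\vee\mathcal G_T$, and $E\in\mathcal K$ with $\PP(E|\F_\tau)>0$ a.s. There is a probability $\QQ\ll\PP$, equal to $\PP$ on $\F_\tau$, whose density is positive exactly on $E$, and under which $W=r\cdot\tilde B+\bar r\tilde W$ for an $(\F_t)$-Brownian motion $(\tilde B,\tilde W)$. Under $\QQ$ and given $\mathcal K$, the process $(X_u-X_\tau)_{u\ge\tau}$ is Gaussian with independent increments, with mean and variance
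\begin{equation}\label{meanvar}
\zeta_u=\int_\tau^u\sigma_v\,r\cdot d\tilde B_v-\frac12\int_\tau^u\sigma_v^2dv,\qquad A_u=\bar r^2\int_\tau^u\sigma_v^2dv.
\end{equation}
\end{lemma}
\pf The increments of $B$ and $W^\perp$ after $\tau$ are independent Brownian motions, independent of $\F_\tau$. So $M_t=\PP(E|\F_{t\vee\tau})/\PP(E|\F_\tau)$ is a stochastic integral with respect to $B$ alone, with a $\mathcal K$-measurable integrand. Write $dM=M\beta\cdot dB$ while $M>0$, with $\beta=0$ before $\tau$. On $E$, $M$ does not vanish and $\int_0^T|\beta|^2dt<\infty$. Set
$$\frac{d\QQ}{d\PP}=M_T\,\mathcal E\Big(-\int\frac{r\cdot\beta}{\bar r}\,dW^\perp\Big)_T\quad\text{on }E,\qquad\frac{d\QQ}{d\PP}=0\quad\text{elsewhere}.$$
Given $\mathcal K$, the second factor is a Cameron--Martin density. Hence $\QQ=M_T\cdot\PP$ on $\mathcal K$, and the increments after $\tau$ of $\tilde W=W^\perp+\int(r\cdot\beta/\bar r)\,dt$ form a $\QQ$-Brownian motion independent of $\mathcal K$. The process $\tilde B=B-\int\beta\,dt$ is $\mathcal K$-measurable, and is a Brownian motion by Girsanov's theorem. All the statements follow.\fin

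\subsection{Full Incompleteness}
\begin{proposition}\label{propFI}
Under {\rm(V1)}, assumption {\rm(FI)} holds for every choice of maturities. Theorem \ref{thA} therefore applies.
\end{proposition}
\pf Fix $t<T'\le T$, $\Gamma$ and $A$ as in (FI). Let $J$ be the open interval between the essential bounds of $\ln\Gamma$. Choose a countable set of Lebesgue density points of $\ln\Gamma$ in $J$ which accumulates at both ends of $J$. For a stopping time $\tau$, let
$$\mathsf S_\tau=\{X_u\in J\text{ for all }u\in[\tau,T'],\ X_{T'}\in\ln\Gamma\}.$$
\step1 On $\{\tau<T',X_\tau\in J\}$, we change the law after $\tau$ so that $W$ remains a Brownian motion and $\mathsf S_\tau$ has conditional probability larger than $1/2$.

Select two of our density points $y_-<X_\tau<y_+$ in an $\F_\tau$-measurable way. Apply Lemma \ref{lemcond} to $\{\int_\tau^{T'}\sigma^2du>c\}$, as (V1) permits. The process $X$ is a Brownian motion with drift $-1/2$, run with the clock $\int\sigma^2du$. If $c$ is large compared with $|J|^2$, it thus reaches a point $y\in\{y_-,y_+\}$ at a time $\tau'<T'$ with conditional probability at least $3/4$.

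Keep this law up to $\tau'$, and then apply the lemma at $\tau'$ to $\{\delta^2<\int_{\tau'}^{T'}\sigma^2du<2\delta^2\}$, where $\delta=\delta(y)\le1$. By Doob's inequality, $X$ stays in $J_\delta=[y-c'\delta,y+c'\delta]$ with conditional probability at least $7/8$, for a universal constant $c'$. By \eqref{meanvar}, the conditional density of $X_{T'}$ is at most $1/(\bar r\delta)$. Since $y$ is a density point, we can choose $\delta$ so that $J_\delta\subset J$ and $|J_\delta\setminus\ln\Gamma|\le\bar r\delta/8$. The conditional probability of $\mathsf S_\tau$ is then at least $9/16$.

\step2 We start again whenever success becomes unlikely. Let $\QQ_0=\PP(\cdot|A)$ and $\tau_0=t$. Obtain $\QQ_{k+1}$ from $\QQ_k$ by using the law of Step 1 after $\tau_k$ on $\{\tau_k<\infty\}$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which the continuous martingale $\QQ_{k+1}(\mathsf S_{\tau_k}|\F_u)$ equals $1/4$, with $\inf\emptyset=\infty$. This martingale starts above $1/2$, and its value at $T'$ is $0$ or $1$. Hence $\tau_{k+1}$ is finite with conditional probability at most $2/3$. If it is finite, then $\tau_{k+1}<T'$ and $X$ has not left $J$. Otherwise $\mathsf S_{\tau_k}$ occurs.

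It follows that $\QQ_k(\tau_k<\infty)\le(2/3)^k$, so $\QQ_k$ converges in total variation to some $\QQ\ll\PP$ with $\QQ(A\cap\mathsf S_t)=1$. Under $\QQ$, $W$ is a Brownian motion after $t$, and $S$ is a bounded local martingale on $[t,T']$.\fin

\paragraph{Assumption (FI) cannot be dropped.} Let the volatility satisfy (V1) on $[0,1]$ and be equal to $1$ on $(1,2]$, the only maturity being $2$. Let $\lambda_0$ be the law of $\exp(W_1-1/2)$. Let $\mu_1$ be the law of the product of two independent variables with laws $\frac12(\lambda_0+\delta_1)$ and $\lambda_0$. Gaussian convolution is injective, so a calibrated martingale measure would give $S_1$ an atom. Thus $\cQ_{ac}(\mu)=\emptyset$.

There is nevertheless no free lunch with vanishing risk. By the above results on $[0,1]$, there are martingale measures $\QQ_0\sim\PP$, under which $S_1$ has law $\lambda_0$, and $\QQ_k\ll\PP$, $k\ge2$, under which $|S_1-1|\le1/k$. Under $\frac12(\QQ_0+\QQ_k)$, the density of $S_2$ with respect to $\mu_1$ converges boundedly to $1$. The argument for \eqref{weak} then gives $\limsup_k(\E_{\QQ_0}[G_T]+\E_{\QQ_k}[G_T])\le0$ for every $G_T\in\mathcal V_T$. Hence $G_T\ge-\varepsilon$ implies $\E_{\QQ_0}[G_T]\le\varepsilon$.

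\begin{center}
\section*{Part II: All Maturities}
\end{center}
We keep the market of Section \ref{secSV} and assume that every maturity in $(0,T]$ is quoted. The compactness used in Part I is lost as the maturities accumulate, and we construct the pricing measure directly.

\section{Calibration to a Whole Surface}
\subsection{Regular Surfaces and Main Result}
Let $D=(0,T]\times\R$, $L=\frac12(\partial_x^2-\partial_x)$ and $L^*=\frac12(\partial_x^2+\partial_x)$. For $c\ge0$ and $k\in\mathbb L^1(D)$, we say that a pair $(p,m)$ of non-negative, continuous, integrable functions on $D$ \emph{solves} $\mathrm{FP}(c,k)$ if, for every $\phi\in C_b^{1,2}([0,T]\times\R)$,
\begin{equation}\label{FP}
\int\phi(T,x)p(T,x)\,dx=c\,\phi(0,0)+\iint_D\big(p\,\partial_t\phi+m\,L\phi+k\,\phi\big).
\end{equation}
A price surface is described by the implied density $p(t,\cdot)$ of $X_t$ and by its local volatility $\Sigma$. Dupire's equation says that $(p,\Sigma^2p)$ solves $\mathrm{FP}(1,0)$. For small $t$, set $\ell(t)=\sqrt{t\ln\ln(1/t)}$.

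\begin{definition}
A regular surface with initial volatility $\Sigma_0>0$ is a pair $(p,\Sigma)$ of continuous, strictly positive functions on $D$ such that:\\
$a)$ $\int p(t,x)dx=\int e^xp(t,x)dx=1$ for every $t$;\\
$b)$ $(p,\Sigma^2p)$ solves $\mathrm{FP}(1,0)$;\\
$c)$ as $t\to0$, $\Sigma(t,x)\to\Sigma_0$ and $p(t,x)/n(x;\Sigma_0^2t)\to1$, uniformly on $|x|\le c\,\ell(t)$ for every $c>0$.
\end{definition}
Every H\"older function $\Sigma$ on $[0,T]\times\R$ which is bounded and bounded away from zero generates a regular surface, with $\Sigma_0=\Sigma(0,0)$. Indeed, the parametrix construction (Friedman \cite{Fr}, Chapters 1 and 2) gives a continuous positive transition density with $|p(t,x)-n(x;\Sigma_0^2t)|\le Ct^{\epsilon-1/2}$ for some $\epsilon>0$. This implies $c)$, because
\begin{equation}\label{lower}
n(x;\Sigma_0^2t)\ge C^{-1}t^{-1/2}\big(\ln(1/t)\big)^{-C}\qquad\text{for }|x|\le c\,\ell(t).
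\end{equation}
We denote by $\cQ_{ac}(p)$ and $\cQ_e(p)$ the sets of absolutely continuous and of equivalent martingale measures under which $X_t$ has density $p(t,\cdot)$ for every $t\in(0,T]$.

\begin{theorem}\label{thB}
Assume {\rm(V1)} and {\rm(V2)}, and let $(p,\Sigma)$ be a regular surface. If $\Sigma_0=\sigma_0$, then $\cQ_e(p)$ is not empty. If $\Sigma_0\ne\sigma_0$, then $\cQ_{ac}(p)$ is empty.
\end{theorem}
\textbf{Comments:} The necessity of $\Sigma_0=\sigma_0$ is the familiar spot consistency condition of market models (see for instance Carmona and Nadtochiy \cite{CN}). The theorem says that there is no other condition. A rough Bergomi model admits an equivalent martingale measure whose surface is exactly flat. A Heston model admits one for local volatilities such as $\sigma_0\exp(-t^H\tanh(x/\sqrt t))$, $0<H<1/2$, whose skew explodes at short maturities. The relations between skew and volatility dynamics obtained by Durrleman \cite{Dur} and Fukasawa \cite{Fu} use assumptions on the surface at later dates, and we make none.

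The idea of the proof is to fill the prescribed densities from below, in the spirit of the filling scheme used by Rost \cite{Ro}. We run most of the probability mass with a controlled volatility, keeping its densities strictly under $p$ and $\Sigma^2p$. The rest of the mass is stopped, and is then restarted from where it stopped in order to fill what remains.

\subsection{Sources and Flows}
A \emph{source} is a non-negative progressive process $Y$ with $\|Y\|=\E\int_0^TY_sds<\infty$. Its \emph{trace} is the function $k_Y\in\mathbb L^1(D)$ defined by $\iint\phi\,k_Y=\E\int_0^T\phi(s,X_s)Y_sds$. It exists because each $X_s$ has a density. A function on $D$ which multiplies a process is always evaluated at $(t,X_t)$. Let $\mathcal N$ be the set of bounded processes of the form $N=N_0+\int H\,dW$.

\begin{definition}
A flow from a source $Y$ to a source $Y'$ is a non-negative progressive process $\Lambda$ such that:\\
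{\rm(F1)} for every $N\in\mathcal N$, $\Lambda_tN_t+\int_0^t(Y'_u-Y_u)N_udu$ is a $\PP$-martingale;\\
{\rm(F2)} for every $t>0$, the measures $\E[\Lambda_t;X_t\in dx]$ and $\E[\Lambda_t\sigma_t^2;X_t\in dx]$ have densities $p_\Lambda(t,\cdot)$ and $m_\Lambda(t,\cdot)$, which are jointly continuous on $D$;\\
{\rm(F3)} $(p_\Lambda,m_\Lambda)$ solves $\mathrm{FP}(\Lambda_0,k_Y-k_{Y'})$.
\end{definition}
Thus $\Lambda_t$ is the density of the mass running at time $t$, while $Y$ and $Y'$ are the rates at which mass is started and stopped. Flows can be added, and the definition depends on the sources only through $Y-Y'$.

We now build flows with an almost constant variance. Fix an open interval $J$ with compact closure in $(0,\infty)$, a level $a\in J$ and $\varepsilon\in(0,1)$. For each $s\in(0,T)$, apply Lemma \ref{lemcond} at time $s$ to the event
$$\{\sigma_s^2\notin J\}\cup\{\sigma_u^2\in J\text{ for }s\le u\le T,\ \ |\sigma_u^2-a|\le\varepsilon\text{ for }s+\varepsilon\le u\le T\}.$$
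This gives a measure $\QQ^s$ with density process $Z^s$. The construction can be made jointly measurable in $s$ (Stricker and Yor \cite{SY}). For a source $Y$, a constant $\lambda\ge0$ and a continuous function $V\ge0$ on $D$, define
\begin{equation}\label{flow}
\Lambda_t=\int_0^tY_s\,Z^s_t\,\exp\Big(-\int_s^t\big(\lambda+V(u,X_u)\big)du\Big)ds.
\end{equation}
For a constant variance $a$ and $V=0$, a source with trace $f$ would produce the density
$$\mathsf G_af(t,x)=\int_0^t\!\!\int e^{-\lambda(t-s)}\,n\big(x-y+\tfrac a2(t-s);a(t-s)\big)f(s,y)\,dy\,ds.$$

\begin{lemma}\label{lemflow}
Let $f\ge0$ be bounded, with compact support in $D$. Assume that $k_Y\le f$ and that $Y$ vanishes on $\{\sigma^2\notin J\}$.\\
$i)$ $\Lambda$ is a flow from $Y$ to $(\lambda+V)\Lambda$, and it vanishes on $\{\sigma^2\notin J\}$.\\
$ii)$ $p_\Lambda\le\mathsf G_af+C\varepsilon^{1/4}$ and $m_\Lambda\le a\,\mathsf G_af+C\varepsilon^{1/4}$, with $C$ independent of $\varepsilon$, $Y$ and $V$.\\
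$iii)$ Let $F\subset O$ be respectively closed and open in $D$, and let $g>0$ be continuous on $D$. For fixed $\varepsilon$ and $Y$, one can choose $V$, vanishing outside $O$, so that $p_\Lambda+m_\Lambda<g$ on $F$.
\end{lemma}
\pf $i)$ Let $R^s_t$ be the exponential factor in \eqref{flow}. Under $\QQ^s$, every $N\in\mathcal N$ is a martingale. Integration by parts shows that
$$R^s_tN_t+\int_s^t(\lambda+V)R^s_uN_udu-N_s,\qquad t\ge s,$$
is a bounded $\QQ^s$-martingale. We pass to $\PP$ with $Z^s$, multiply by $Y_s$ and integrate in $s$. This gives (F1). The same computation with It\^o's formula for $\phi(t,X_t)$ gives \eqref{FP}. On $\{\sigma_s^2\in J\}$ we have $Z_t^s=0$ whenever $\sigma_t^2\notin J$, which proves the last claim of $i)$ and the integrability of $m_\Lambda$.

To prove (F2), we use \eqref{meanvar} with $\tau=s$. Given $\F_s\vee\mathcal G_T$, the bridge of $X$ ending at $x$ at time $t$ is $X^{t,x}_u=X_u+(A_u/A_t)(x-X_t)$. Therefore
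\begin{equation}\label{bridge}
p_\Lambda(t,x)=\int_0^t\E_{\QQ^s}\Big[Y_s\,n(x-X_s-\zeta_t;A_t)\,e^{-\int_s^t(\lambda+V(u,X_u^{t,x}))du}\Big]ds,
\end{equation}
and $m_\Lambda$ is obtained by inserting the factor $\sigma_t^2$. The random variable in brackets is continuous in $(t,x)$ for $t>s$, and is bounded by $CY_s(t-s)^{-1/2}$. Since $\E[Y_s]\le\int f(s,y)dy\le C$ for a.e.\ $s$, both densities are continuous.

$ii)$ It is enough to treat $V=0$. Put $h=t-s$, $\zeta^0=\sqrt a\,r\cdot(\tilde B_t-\tilde B_s)-ah/2$ and $A^0=\bar r^2ah$. Then
$$\E_{\QQ^s}[n(x-X_s-\zeta^0;A^0)|\F_s]=n(x-X_s+ah/2;ah).$$
On $\{\sigma_s^2\in J\}$ we have $\int_s^T|\sigma_u^2-a|du\le C\varepsilon$, $\QQ^s$-a.s. Hence $|A_t-A^0|\le C\varepsilon$ and $\E_{\QQ^s}[|\zeta_t-\zeta^0|\,|\F_s]\le C\sqrt\varepsilon$. Both variances are at least $h/C$, and for such variances
\begin{equation}\label{lip}
|n(x;A)-n(x';A')|\le C\big(h^{-1}|x-x'|+h^{-3/2}|A-A'|\big).
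\end{equation}
Replacing $(\zeta_t,A_t)$ by $(\zeta^0,A^0)$ in \eqref{bridge} thus produces an error of at most
$$C\int_0^T\min\big(h^{-1/2},\sqrt\varepsilon\,h^{-3/2}\big)dh\le C\varepsilon^{1/4}.$$
The bound on $m_\Lambda$ follows from $\sigma_t^2\le a+\varepsilon+C\one_{h\le\varepsilon}$.

$iii)$ Cover $F$ by compact sets $F_j$, with continuous functions $\chi_j\ge0$ which are positive on $F_j$ and whose supports form a locally finite family of compact subsets of $D$ contained in $O$. Take $V=c\chi_j$. For $(t,x)\in F_j$, the exponential in \eqref{bridge} decreases to $0$ as $c\to\infty$, because the bridge is continuous and ends at $x$. By Dini's theorem, some $c_j$ gives $p_\Lambda+m_\Lambda<g$ on $F_j$. The densities decrease with $V$, so $V=\sum_jc_j\chi_j$ is suitable.\fin

\subsection{The Filling Lemma}
\begin{lemma}\label{lemfill}
Let $Y$ be a source, and let $(p,m)$ be a strictly positive solution of $\mathrm{FP}(0,k_Y)$. For every $\delta>0$, there are a source $Y'$ with $\|Y'\|\le\delta$ and a flow $\Lambda$ from $Y$ to $Y'$ such that $\Lambda_0=0$, $p_\Lambda<p$ and $m_\Lambda<m$ on $D$.
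\end{lemma}
\pf Write $k=k_Y$.
\step1 \emph{Localization and smoothing.} Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$, and set $\psi_R=\psi(\cdot/R)$. Choose $R$ large and $t_0>0$ small so that, with $K=[t_0,T]\times[-R-1,R+1]$,
\begin{equation}\label{choiceR}
\iint_D\big(k\psi_R+m|L\psi_R|\big)\le\frac\delta2,\qquad\iint_{D\setminus K}k\le\frac\delta6.
\end{equation}
Extend $p,m,k$ by zero outside $D$. Convolve them with a smooth probability density supported in $(0,\epsilon)\times(-\epsilon,\epsilon)$, and multiply them by a constant slightly less than $1$. For $\epsilon$ small, we obtain smooth functions $\bar p,\bar m,\bar k$ such that $\|k-\bar k\|_{\mathbb L^1(D)}\le\delta/6$ and, by \eqref{FP} and continuity,
$$\partial_t\bar p=L^*\bar m+\bar k,\qquad0<\bar p<p,\qquad0<\bar m<m\qquad\text{on }K.$$

\step2 \emph{Two levels of variance.} Choose $0<a_-<\min_K\bar m/\bar p$ and $a_+>\max_K\bar m/\bar p$. The equations
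$$u_++u_-=\bar p,\qquad a_+u_++a_-u_-=\bar m$$
define smooth positive functions $u_\pm$ on $K$. Extend them to the strip $[t_0,T]\times\R$ as bounded smooth functions with bounded derivatives, larger than some $c_0>0$. For $\lambda$ large enough,
$$f_\pm=(\partial_t-a_\pm L^*+\lambda)u_\pm$$
is strictly positive on the strip. On $K$ we have $f_++f_-=\bar k+\lambda\bar p$. Duhamel's formula from time $t_0$ gives
\begin{equation}\label{slack}
u_\pm\ge\mathsf G_{a_\pm}(f_\pm\one_K)+c_0e^{-\lambda T}\qquad\text{on the strip}.
\end{equation}
Set $\vartheta_\pm=\one_Kf_\pm/(f_++f_-)$. Choose an interval $J$ containing $a_\pm$, so large that the source
$$Y^0=\one_K\,\min(1,\bar k/k)\,\one_{\sigma^2\in J}\,Y$$
satisfies $\|Y-Y^0\|\le\delta/2$. Its trace is at most $\bar k\one_K$.

\step3 \emph{Switching between the levels.} Running mass is stopped at rate $\lambda$. Inside $K$ it is restarted at once, at the level $a_\pm$ in the proportion $\vartheta_\pm$. Precisely, fix a continuous $V\ge0$, set $\Lambda^{\pm,0}=0$, and let $\Lambda^{\pm,j+1}$ be given by \eqref{flow} with level $a_\pm$ and source
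$$Y^{\pm,j}=\vartheta_\pm\big(Y^0+\lambda\Lambda^{+,j}+\lambda\Lambda^{-,j}\big).$$
All these processes vanish before $t_0$, increase with $j$ and decrease with $V$. If $p_{\Lambda^{\pm,j}}\le u_\pm$, then the trace of $Y^{\pm,j}$ is at most $\vartheta_\pm(\bar k+\lambda\bar p)=f_\pm\one_K$. By Lemma \ref{lemflow} $ii)$ and \eqref{slack}, we can fix $\varepsilon$, independently of $j$ and $V$, so that this implies
\begin{equation}\label{ind}
p_{\Lambda^{\pm,j+1}}\le u_\pm,\qquad m_{\Lambda^{\pm,j+1}}\le a_\pm u_\pm.
\end{equation}
By induction, \eqref{ind} holds for all $j$. By monotone convergence, the limits $\Lambda^\pm$ are given by \eqref{flow} with the limit sources $Y^\pm$, whose traces are at most $f_\pm\one_K$. So Lemma \ref{lemflow} applies to them. Let $\Lambda=\Lambda^++\Lambda^-$. Since $Y^++Y^-=Y^0+\lambda\one_K\Lambda$, the process $\Lambda$ is a flow from $Y^0$ to
$$Y^1=(\lambda\one_{D\setminus K}+V)\Lambda.$$
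On $K$ it satisfies $p_\Lambda\le\bar p<p$ and $m_\Lambda\le\bar m<m$.

\step4 \emph{The tails and the stopped mass.} Apply Lemma \ref{lemflow} $iii)$ to each of the two sources $Y^\pm$ obtained for $V=0$, with $F=\{|x|\ge R+1\}$, $O=\{|x|>R\}$ and $g=\frac12\min(p,m)$. Let $V$ be the sum of the two resulting functions, and perform Step 3 with this $V$. The sources can only decrease, so $p_\Lambda<p$ and $m_\Lambda<m$ on all of $D$.

The source $Y^1$ vanishes on $\{|X|\le R\}$. Using (F3) with the test function $\psi_R$, and then \eqref{choiceR},
$$\|Y^1\|=\iint\psi_R\,k_{Y^1}\le\iint\big(\psi_R\,k_{Y^0}+m_\Lambda|L\psi_R|\big)\le\frac\delta2.$$
The lemma follows with $Y'=Y-Y^0+Y^1$.\fin

\subsection{Proof of Theorem \ref{thB}}
Under any $\QQ\in\cQ_{ac}(p)$, $W$ is a Brownian motion. Since $\sigma$ is continuous, $X_t/\sqrt t$ converges in law to a centered Gaussian variable with variance $\sigma_0^2$. By condition $c)$, this variance is also $\Sigma_0^2$. This proves the second statement. We now assume $\Sigma_0=\sigma_0$ and put $m=\Sigma^2p$.

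\step1 \emph{Leaving the origin.} By (V2), the events
$$E_j=\{1/j\le\sigma_t\le j\text{ and }|\sigma_t-\sigma_0|\le jt^\alpha\text{ for all }t\le T\}$$
increase to an event of probability one. Fix $j$ with $\PP(E_j)>0$. Lemma \ref{lemcond}, with $\tau=0$ and $E=E_j$, gives a measure $\QQ^0$ with density process $Z^0$. Under $\QQ^0$, $X_t$ has the density $q(t,x)=\E_{\QQ^0}[n(x-\zeta_t;A_t)]$, and
$$\E_{\QQ^0}|\zeta_t-\sigma_0\,r\cdot\tilde B_t|\le Ct^{\alpha+1/2},\qquad|A_t-\bar r^2\sigma_0^2t|\le Ct^{1+\alpha}.$$
By \eqref{lip}, $|q(t,x)-n(x;\sigma_0^2t)|\le Ct^{\alpha-1/2}$. In view of \eqref{lower} and $c)$, the ratios $q/p$ and $(\sigma_0+jt^\alpha)^2q/m$ tend to $1$ as $t\to0$, uniformly on $|x|\le3\sigma_0\ell(t)$. We can therefore find $t_1>0$ and a non-decreasing function $w\in C^1((0,T])$ with $w(0+)=0$ such that both ratios are less than $e^{w(t)}$ on
$$\Gamma=\{t<t_1,\ |x|<3\sigma_0\ell(t)\}.$$
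Let $V\ge0$ be continuous on $D$ and vanish on $\Gamma'=\{t\le t_1/2,\ |x|\le2\sigma_0\ell(t)\}$. Set
$$\Lambda^0_t=Z^0_t\exp\Big(-w(t)-\int_0^tV(u,X_u)du\Big),\qquad Y^1=(w'+V)\Lambda^0.$$
By the law of the iterated logarithm, $\limsup_{u\to0}|X_u|/\ell(u)=\sqrt2\sigma_0$. So the path initially stays in $\Gamma'$, the integral of $V$ is finite, and $\Lambda^0_T>0$ on $E_j$. The bridges also stay initially in $\Gamma'$, locally uniformly in $(t,x)\in D$, because $X_u^{t,x}-X_u=O(u)$.

The proofs of Lemma \ref{lemflow} $i)$ and $iii)$ now apply, with the integral over $s$ replaced by the single term $s=0$. Hence $\Lambda^0$ is a flow from $0$ to $Y^1$ with $\Lambda^0_0=1$, and $V$ can be chosen so that $p_{\Lambda^0}<p$ and $m_{\Lambda^0}<m$ on $D\setminus\Gamma$. On $\Gamma$, these inequalities hold by the choice of $w$.

\step2 \emph{Iteration.} The pair $(p-p_{\Lambda^0},m-m_{\Lambda^0})$ is a strictly positive solution of $\mathrm{FP}(0,k_{Y^1})$. We apply Lemma \ref{lemfill} to it, subtract the densities of the resulting flow, and repeat. This produces flows $\Lambda^i$ from $Y^i$ to $Y^{i+1}$, $i\ge1$, with
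$$\|Y^{i+1}\|\le2^{-i},\qquad\sum_{i\ge0}p_{\Lambda^i}\le p.$$
By (F1), for $N\in\mathcal N$ the process $N_t\sum_{i\le l}\Lambda_t^i+\int_0^tY_u^{l+1}N_udu$ is a martingale starting from $N_0$. Let $l\to\infty$, first for $N=1$. We find that $\Lambda=\sum_i\Lambda^i$ is a martingale with mean $1$, and then that $\Lambda N$ is a martingale for every $N\in\mathcal N$.

Thus $W$ is a Brownian motion under $\QQ_j=\Lambda_T\cdot\PP$, and $S$ is a local martingale. For each $t$, the density of $X_t$ under $\QQ_j$ is $\sum_ip_{\Lambda^i}(t,\cdot)\le p(t,\cdot)$. Both sides have integral $1$, so they are equal a.e. By $a)$, $S$ is a true martingale, and $\QQ_j\in\cQ_{ac}(p)$.

\step3 \emph{Equivalence.} The density of $\QQ_j$ is at least $\Lambda_T^0$, which is positive on $E_j$. Any mixture of the $\QQ_j$ with strictly positive weights belongs to $\cQ_e(p)$.\fin

\section{The Market Modified Entropic Risk Measure}\label{secent}
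Theorem \ref{thB} gives no bound on the relative entropy $h(\QQ|\PP)$. For one-factor diffusions, we now show that an agent using the entropic risk measure detects exactly one more feature of the surface.

\subsection{Framework and Result}
Let $d=1$, and let $\eta=\ln\sigma$ be the non-explosive solution of
\begin{equation}\label{eta}
d\eta_t=\kappa(t,\eta_t)\,dt+\xi(\eta_t)\,dB_t.
\end{equation}
Here $\kappa$ is continuous and locally Lipschitz in its second variable, $\xi>0$ is of class $C^1$, and $|\kappa|+\xi+1/\xi+|\xi'|\le Ce^{C|\eta|}$. This includes the Heston model under Feller's condition, and the lognormal SABR and one-factor Bergomi models. The surface is generated by a smooth local volatility $\Sigma$ on $[0,T]\times\R$, which is bounded, bounded away from zero, and has bounded derivatives of all orders.

Let $\mathcal H$ be the vector space spanned by the terminal values of bounded gain processes $\theta.S$ and by the claims $f(X_t)-\int f(x)p(t,x)dx$, with $t\in(0,T]$ and $f$ bounded. The market modified risk measure is
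$$e^m_\gamma(\Psi)=\inf_{G\in\mathcal H}e_\gamma(\Psi+G).$$

\begin{theorem}\label{thC}
The following properties are equivalent:\\
$a)$ $e_\gamma^m(0)>-\infty$;\\
$b)$ $\cQ_{ac}(p)$ contains a measure with finite relative entropy;\\
$c)$ $\Sigma(0,0)=\sigma_0$ and $\partial_x\Sigma(0,0)=r\,\xi(\eta_0)$.\\
In this case, for every bounded $\Psi$,
$$e^m_\gamma(\Psi)=\max_{\QQ\in\cQ_e(p)}\big\{\E_\QQ[-\Psi]-\gamma\,h(\QQ|\PP)\big\},$$
and the maximizer is unique.
\end{theorem}
\pf By Theorem 3.1 and Corollary 3.6 of \cite{BEK}, if $a)$ holds then $e^m_\gamma$ is a convex risk measure which is continuous from below. Its penalty is $\gamma h(\QQ|\PP)$ on the measures that annihilate $\mathcal H$, that is on $\cQ_{ac}(p)$, and is infinite elsewhere. This gives $b)$, and the formula with a maximum over $\cQ_{ac}(p)$. Conversely, $e^m_\gamma(0)\ge-\gamma h(\QQ|\PP)$ for every $\QQ\in\cQ_{ac}(p)$. The maximizer is unique by strict convexity, and it dominates every element of $\cQ_{ac}(p)$ with finite entropy (Csisz\'ar \cite{Cs}). It remains to show that $b)$ implies $c)$, and that $c)$ yields an \emph{equivalent} calibrated measure with finite entropy.

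Write $B=rW+\bar rB^\perp$, so that $(W,B^\perp)$ is a planar $\PP$-Brownian motion generating $(\F_t)$.

\step1 \emph{Necessity.} Let $\QQ\in\cQ_{ac}(p)$ have finite entropy. Theorem \ref{thB} gives $\Sigma(0,0)=\sigma_0$. By localization and Jensen's inequality, $\E_\QQ\int_0^T\sigma_t^2dt\le-2\E_\QQ[X_T]<\infty$. Comparing It\^o's formula with \eqref{FP}, we see that for a.e.\ $t$ the finite signed measure $\E_\QQ[\sigma_t^2;X_t\in dx]-\Sigma^2p\,dx$ is annihilated by $L^*$. It is thus of the form $(c_1+c_2e^{-x})dx$, and being finite it vanishes:
\begin{equation}\label{gy}
\E_\QQ[\sigma_t^2|X_t]=\Sigma^2(t,X_t)\qquad\text{for a.e. }t.
\end{equation}
We have $B^\perp=B'+\int\beta\,dt$, where $(W,B')$ is a $\QQ$-Brownian motion and $\E_\QQ\int_0^T\beta^2dt=2h(\QQ|\PP)$ (F\"ollmer \cite{Fo}). Let $\tau$ be the first time at which $|\eta-\eta_0|=1$. By \eqref{eta} and the Cauchy--Schwarz inequality,
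$$\eta_{t\wedge\tau}-\eta_0=\xi(\eta_0)(rW_t+\bar rB'_t)+o(\sqrt t)\quad\text{in }\mathbb L^2(\QQ),$$
and therefore $\QQ(\tau\le t)=O(t)$. Let $\psi\ge0$ be bounded and continuous, and put $\psi_t=\psi(X_t/\sqrt t)$. From \eqref{gy} and $e^y\ge1+y$, for a.e.\ $t$,
$$\E_\QQ\big[\psi_t\big(\Sigma^2(t,X_t)-\sigma_0^2\big)\big]\ge2\sigma_0^2\,\E_\QQ\big[\psi_t(\eta_{t\wedge\tau}-\eta_0)\big]-O(t).$$
Divide by $2\sigma_0^2\sqrt t$ and let $t\to0$. Since $(X_t-\sigma_0W_t)/\sqrt t\to0$ in probability and $X_t/\sqrt t$ is bounded in $\mathbb L^2(\QQ)$, we obtain
$$\big(\partial_x\Sigma(0,0)-r\xi(\eta_0)\big)\int\psi(\sigma_0y)\,y\,n(y;1)\,dy\ge0.$$
The integral can have either sign, which proves $c)$.

\step2 \emph{An explicit drift.} Assume $c)$. We prescribe the joint law of $X_t$ and $U_t=\eta_t-\ln\Sigma(t,X_t)$, and read the drift from the forward equation, as in the construction of diffusions with given marginals (Carlen \cite{Ca}). Set
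$$v=\bar r^2\xi(\eta_0)^2,\qquad q(t,u)=n(u+vt;vt),\qquad\pi(t,x,u)=p(t,x)\,q(t,u),$$
and $z(t,u)=\int_{u-2vt}^uq(t,y)dy$. Then $\partial_tq=v(\frac12\partial_u^2q+\partial_uq)$ and $\partial_uz=(1-e^{2u})q$. With $\xi$ evaluated at $u+\ln\Sigma(t,x)$, put
$$\theta=r\xi-e^u\partial_x\Sigma,\qquad w=\theta^2+\bar r^2\xi^2-v,$$
and define a continuous function $b$ on $(0,T]\times\R^2$ by
\begin{equation}\label{drift}
b\,\pi=-z\,\partial_tp-v\pi+\partial_x(\theta\Sigma e^u\pi)+\tfrac12\partial_u(w\pi).
\end{equation}
Using $\partial_tp=L^*(\Sigma^2p)$, substitution gives, in the sense of distributions,
$$\partial_t\pi=L^*(\Sigma^2e^{2u}\pi)+\partial_x\partial_u(\theta\Sigma e^u\pi)+\tfrac12\partial_u^2\big((v+w)\pi\big)-\partial_u(b\pi).$$
This is the forward equation of the system
\begin{equation}\label{XU}
dX=\Sigma e^UdW-\tfrac12\Sigma^2e^{2U}dt,\qquad dU=b\,dt+\theta\,dW+\bar r\xi\,dB',\qquad X_0=U_0=0.
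\end{equation}

\step3 \emph{The drift is square integrable.} Let $\|\cdot\|$ be the norm of $\mathbb L^l(\pi(t,\cdot))$, for any fixed $l<\infty$. The Malliavin integration by parts formula for uniformly elliptic diffusions (Kusuoka and Stroock \cite{KS}) gives $\|\partial_x^jp/p\|\le Ct^{-j/2}$, and hence $\|\partial_tp/p\|\le C/t$. Direct Gaussian computations give $\|\partial_uq/q\|\le Ct^{-1/2}$ and $\|z/q\|\le Ct$.

By $c)$, both $\theta$ and $w$ vanish at $(t,x,u)=(0,0,0)$. Their first derivatives are bounded by $Ce^{C|u|}$, so $\|\theta\|+\|w\|\le C\sqrt t$. Every singular factor in \eqref{drift} is thus compensated, and H\"older's inequality yields
$$\sup_{0<t\le T}\iint b^2\pi\,dx\,du<\infty.$$

\step4 \emph{Conclusion.} The superposition principle (Trevisan \cite{Tr}, Theorem 2.5) states that a weakly continuous probability solution of a forward equation, whose coefficients are integrable against it, is the flow of marginals of a solution of the martingale problem. Hence \eqref{XU} has a weak solution with marginals $\pi(t,\cdot)$, driven by a planar Brownian motion $(W,B')$. By It\^o's formula, $\eta=U+\ln\Sigma(t,X)$ starts from $\ln\sigma_0$ and satisfies
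$$d\eta=\hat b\,dt+\xi(\eta)(r\,dW+\bar r\,dB'),\qquad|\hat b-b|\le C(1+e^{2U}).$$
Set $\beta=(\hat b-\kappa)/(\bar r\xi)$ and $B^\perp=B'+\int\beta\,dt$. Then $\eta$ solves \eqref{eta} with $B=rW+\bar rB^\perp$. The estimates of Step 3 hold for every $l$, and $U_t$ is Gaussian, so $\E\int_0^T\beta^2dt<\infty$. The law $\QQ$ of $(W,B^\perp)$ therefore has finite entropy with respect to Wiener measure \cite{Fo}. By pathwise uniqueness for \eqref{eta}, $(X,\eta)$ is the same functional of $(W,B^\perp)$ as in the model, and $\QQ\in\cQ_{ac}(p)$.

Finally, $\beta_t$ is a continuous function of $(t,X_t,\eta_t)$ for $t>0$. So the event $\{\int_0^T\beta^2dt<\infty\}$ belongs to $\F_{0+}$. It is not $\PP$-null, and hence has $\PP$-probability one. The density $\mathcal E(\int\beta\,dB^\perp)_T$ of $\QQ$ is then strictly positive.\fin

\noindent\textbf{Comments:} $i)$ For $\Psi=0$, the maximizer in Theorem \ref{thC} is the martingale Schr\"odinger bridge of \cite{HL} for the whole surface. Within the class considered, $c)$ is the exact condition for its existence.

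\noindent$ii)$ The same criterion applies to every $g$-conditional risk measure of \cite{BEK} whose coefficient satisfies $c|z|^2-C\le g(t,z)\le C(1+|z|^2)$ for some $c>0$. By the comparison theorem, such a risk measure lies between two entropic ones, up to additive constants.

\noindent$iii)$ When the spot volatilities agree but the skews do not, Theorem \ref{thB} provides a calibrated equivalent martingale measure, so the market has no free lunch. An agent with one of these risk measures can nevertheless make her risk arbitrarily negative by semi-static trading.

\end{document}
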